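\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheoremstyle{main}{\topsep}{\topsep}{\itshape}{}{\scshape}{. ---}{ }{}
\newtheoremstyle{side}{\topsep}{\topsep}{}{}{\itshape}{. ---}{ }{}
\theoremstyle{main}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{side}
\newtheorem{remark}[proposition]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\B}{\mathcal B}
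\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\map}{map}
\newcommand{\announce}[2]{\medskip\noindent\textbf{Theorem~\ref{#1}. ---} \emph{#2}\medskip}

\title{Exponentiability of \'Etale Higher Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the schemes whose \'etale $\infty$-topos is exponentiable: they
are those whose residue fields are all separably closed or real closed. The
same condition decides whether \'etale sheaves of spectra form a dualisable
$\infty$-category. Since the ordinary \'etale topos is always exponentiable,
exponentiability does not pass from a topos to its $\infty$-topos, even in
cohomological dimension one. The obstruction is an Euler class in Morava
$E$-theory.

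We also answer the dualisability question one prime at a time, and show that
over a finite field or a number field no non-zero \'etale sheaf of spectra is
compact.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{From the \'etale topos to the \'etale \texorpdfstring{$\infty$}{infinity}-topos}

By a theorem of \textsc{Johnstone} and \textsc{Joyal}~\cite{JJ}, a topos is
exponentiable exactly when its category of sheaves is continuous.
\textsc{Anel} and \textsc{Lejay}~\cite{AL} and
\textsc{Lurie}~\cite[\S21.1.6]{SAG} proved the same criterion for
$\infty$-toposes. The sheaves of spectra on an exponentiable $\infty$-topos
form a dualisable $\infty$-category~\cite{AL}, so that they have a continuous
$K$-theory in the sense of \textsc{Efimov}~\cite{Ef}.

The \'etale topos of a scheme $X$ is always exponentiable, because the affine
\'etale $X$-schemes are finitely presentable generators. They remain compact
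generators among sheaves of $n$-truncated spaces, for every finite $n$. We ask
what happens for $n=\infty$. For which $X$ is the $\infty$-topos $X_\et$
exponentiable, and for which $X$ is $\Sh(X_\et,\Sp)$ dualisable? The answer
needs no hypothesis on $X$.

\announce{thm:main}{For a scheme $X$ the following are equivalent:
$\Sh(X_\et)$ is compactly generated; $X_\et$ is exponentiable;
$\Sh(X_\et,\Sp)$ is dualisable; every residue field of $X$ is separably closed
or real closed.}

So all these properties fail for a finite field, for $\Spec\Z$ and for the
complex affine line. Completing at a prime does not restore them.

\announce{thm:primary}{Let $p$ be a prime. The $p$-local \'etale sheaves of
spectra on $X$ form a dualisable $\infty$-category if and only if, for every
residue field $K$ of $X$, the absolute Galois group of $K(\sqrt{-1})$ has order
prime to $p$. The same holds for $p$-complete sheaves.}

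For many fields, compact generation fails as badly as it can.

\announce{thm:nocompact}{Let $G$ be a profinite group whose Sylow
$p$-subgroups are infinite for every prime $p$. Then $\Sh(\B G,\Sp)$ has no
non-zero compact object.}

The proofs have two halves. Continuity forces a point to have neighbourhoods
over which all covers of a larger neighbourhood become nilpotent
(Proposition~\ref{prop:nbhd}). On the other hand, a finite $\Z_p$-set without
fixed point is never nilpotent (Theorem~\ref{thm:loop}). Ordinary cohomology
cannot see this, since $\Z_p$ has cohomological dimension one. We detect it
with a sheaf of $K(h)$-local ring spectra. Kummer and Artin--Schreier--Witt
towers then bring the two halves into conflict.

The closest earlier work concerns hypercompleteness. \textsc{Wieland} showed
that the $\infty$-topos of $\Z_p$ is not
hypercomplete~\cite[Warning 7.2.2.31]{HTT}. In \emph{Hyperdescent and \'etale
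$K$-theory}~\cite[\S4]{CM}, \textsc{Clausen} and \textsc{Mathew} relate
hyperdescent to nilpotence, in the sense of~\cite{MNN}, and obtain a
non-hypercomplete sheaf from $K(1)$-local $K$-theory. The sheaf of
Section~\ref{sec:loop} is modelled on their example. A failure of
hypercompleteness does not by itself obstruct exponentiability: the
$\infty$-topos of the Hilbert cube is exponentiable and not hypercomplete.

\subsection{Conventions}

Sheaves satisfy descent for covering sieves, as in~\cite{HTT} and~\cite{CM}.
\emph{They are not assumed to be hypercomplete}, and this is essential for our
results. We write $\Sh(\X)$ and $\Sh(\X,\Sp)$ for the sheaves of spaces and of
spectra on an $\infty$-topos $\X$, and $\bS[W]$ for the suspension spectrum of
$W\in\Sh(\X)$. A spectrum also denotes the constant sheaf it defines, and
$\map$ is the mapping spectrum.

For a profinite group $G$, the $\infty$-topos $\B G$ is that of the site of
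finite continuous $G$-sets. The absolute Galois group of a field $K$ is
$\Gal(K)$, so that $(\Spec K)_\et\simeq\B\Gal(K)$. Orders of profinite groups
are supernatural numbers.

All our sites are ordinary categories with finite limits. Their
$\infty$-toposes are $1$-localic, and so depend only on the underlying
toposes~\cite[\S6.4.5]{HTT}. The sheaf condition may be checked on any class
of covers that generates the topology and is stable under base
change~\cite[Appendix C]{Ho}.

\section{Continuity and nilpotent covers}

This section extracts from dualisability a condition on covers. References for
the background are~\cite{AL}, \cite{Ef} and~\cite[\S21.1 and \S D.7]{SAG}.

\subsection{Continuous \texorpdfstring{$\infty$}{infinity}-categories}

\begin{definition}
A presentable $\infty$-category $\cC$ is continuous if the colimit functor
$\Ind(\cC)\to\cC$ has a left adjoint $\beta$.
\end{definition}

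\begin{theorem}[{\cite{AL}, \cite[21.1.2.10, 21.1.6.12, D.7.3.1]{SAG}}]
\label{thm:recall}
Compactly generated $\infty$-categories are continuous. An $\infty$-topos $\X$
is exponentiable if and only if $\Sh(\X)$ is continuous, and in that case
$\Sh(\X,\Sp)$ is dualisable. A presentable stable $\infty$-category is
dualisable if and only if it is continuous.
\end{theorem}

We only need a weak form of the usual notion of compact morphism.

\begin{definition}
A morphism $c\to b$ in a presentable stable $\infty$-category is weakly
compact if, for every sequence $b\to y_0\to y_1\to\cdots$ with
$\varinjlim y_n\simeq0$, the composite $c\to y_n$ is null for some $n$.
\end{definition}

These morphisms are stable under precomposition with any morphism.

\begin{lemma}\label{lem:wc}
Every object $b$ of a dualisable $\infty$-category $\cC$ is a filtered colimit
of objects $c_i$ for which the morphisms $c_i\to b$ are weakly compact.
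\end{lemma}

\begin{proof}
Let $(c_i)$ be a filtered diagram representing $\beta(b)$. The right adjoint
of the colimit functor is fully faithful, hence so is $\beta$, and
$\varinjlim c_i\simeq b$. A sequence as in the definition gives an ind-object
$y$ with $\map(\beta(b),y)\simeq\map(b,\varinjlim y_n)\simeq0$. So the
composite $c_i\to\beta(b)\to b\to y$ is null in $\Ind(\cC)$. Since
$\map(c_i,y)\simeq\varinjlim_n\map(c_i,y_n)$, the morphism $c_i\to y_n$ is
null for some $n$.
\end{proof}

\subsection{Nilpotent covers}

For $W\in\Sh(\X)$ consider the cofibre sequence
\[
  \bS[W]\longrightarrow\bS\xrightarrow{\ a_W\ }C_W
\]
in $\Sh(\X,\Sp)$. The following is the nilpotence condition of~\cite{MNN}.

\begin{definition}
Let $F$ be a finite spectrum. The object $W$ is $F$-nilpotent if
$F\otimes a_W^{\otimes n}\colon F\to F\otimes C_W^{\otimes n}$ is null for
some $n$.
\end{definition}

\begin{lemma}\label{lem:nil}
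\begin{enumerate}
\item Inverse image functors preserve $F$-nilpotent objects.
\item If $W$ is $F$-nilpotent and maps to $W'$, then $W'$ is $F$-nilpotent.
\item If $W$ covers the terminal object, the sequence
$\bS\to C_W\to C_W^{\otimes2}\to\cdots$, with transition maps
$\mathrm{id}\otimes a_W$, has colimit zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Inverse images are symmetric monoidal and commute with colimits and suspension
spectra, which gives (i). In (ii), the map $a_{W'}$ factors through $a_W$. For
(iii) we may restrict to $\X_{/W}$, since this restriction is conservative.
There $W$ has a global section, so $a_W$ is null, and so are all the
transition maps.
\end{proof}

\subsection{Small neighbourhoods}

To treat integral, $p$-local and $p$-complete sheaves together, we use the
following notion.

\begin{definition}
Let $F$ be a finite spectrum. A presentable stable full subcategory
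$\cC\subset\Sh(\X,\Sp)$ is $F$-large if it is closed under colimits and
contains $F\otimes Y$ for every $Y\in\Sh(\X,\Sp)$.
\end{definition}

The whole $\infty$-category is $\bS$-large. The $p$-local sheaves form an
$\bS/p$-large subcategory. So do the $p$-torsion sheaves, those with
$Y[1/p]\simeq0$, and $p$-completion is an equivalence from these to the
$p$-complete sheaves.

Let $\X$ be the $\infty$-topos of a site and let $x$ be a point of $\X$. A
\emph{neighbourhood} of $x$ is an object $U$ of the site with an element
$u\in x^*U$. Neighbourhoods form a cofiltered category, and
$x^*Y\simeq\varinjlim Y(U)$. For a finite spectrum $F$ we therefore have
\begin{equation}\label{eq:stalk}
  \pi_0\map(F,x^*Y)\;\cong\;\varinjlim_{(U,u)}\pi_0\map(F\otimes\bS[U],Y).
\end{equation}

\begin{proposition}\label{prop:nbhd}
Suppose that some $F$-large subcategory $\cC\subset\Sh(\X,\Sp)$ is dualisable.
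Let $(V,v)$ be a neighbourhood of $x$ whose diagonal $V\to V\times V$ is the
inclusion of a summand. Then there is a morphism of neighbourhoods
$(U,u)\to(V,v)$ such that, for every effective epimorphism $W\to V$, the
object $W\times_VU$ of $\Sh(\X_{/U})$ is $F$-nilpotent.
\end{proposition}

\begin{proof}
Write $b=F\otimes\bS[V]$ as a colimit of objects $c_i\in\cC$ as in
Lemma~\ref{lem:wc}. Through \eqref{eq:stalk}, the identity of $b$ defines a
map $\sigma\colon F\to x^*b$. As $F$ is finite and $x^*$ preserves colimits,
$\sigma$ lifts to some $x^*c_i$. Represent the lift by a map
$F\otimes\bS[U]\to c_i$. Its composite with $c_i\to b$ represents $\sigma$.
Hence, after shrinking $U$, this composite is the map
\[
  F\otimes\bS[U]\longrightarrow F\otimes\bS[V]
\]
induced by a morphism $(U,u)\to(V,v)$. This map is then weakly compact
in~$\cC$.

Let $j^*$ be the restriction to $\X_{/V}$ and $j_!$ its left adjoint. Regard
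$W$ as a cover of the terminal object of $\X_{/V}$ and put
$y_n=F\otimes j_!(C_W^{\otimes n})$. These objects lie in $\cC$, we have
$y_0=b$, and $\varinjlim y_n\simeq0$ by Lemma~\ref{lem:nil}. So for some $n$
the functor $j_!$ sends the composite
\begin{equation}\label{eq:comp}
  F\otimes\bS[U]\longrightarrow F\longrightarrow F\otimes C_W^{\otimes n},
\end{equation}
formed in $\Sh(\X_{/V},\Sp)$, to a null map.

By base change $j^*j_!\simeq\mathrm{pr}_{1!}\mathrm{pr}_2^*$, and the unit
$\mathrm{id}\to j^*j_!$ is the inclusion of the summand given by the diagonal
of $V\times V$. Thus $j_!$ is faithful on homotopy categories and
\eqref{eq:comp} is null. By adjunction, $F\otimes a_W^{\otimes n}$ is null
over $U$.
\end{proof}

\begin{remark}
The exponent $n$ may depend on $W$. What matters is that $U$ does not.
\end{remark}

\section{Covers of \texorpdfstring{$\B\Z_p$}{BZp}}\label{sec:loop}

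We fix a prime $p$ and determine the nilpotent finite $\Z_p$-sets. The proof
of Theorem~\ref{thm:main} only uses height $h=1$, where the spectrum $E$ below
is $p$-complete complex $K$-theory.

\subsection{Morava \texorpdfstring{$E$}{E}-theory of cyclic groups}

Let $h\geq1$ and let $E$ be a Morava $E$-theory of height $h$ at $p$, with its
$\mathbb E_\infty$-structure and a coordinate of degree zero. Put
$\Gamma_m=\Z/p^m$ and $R_m=E^{B\Gamma_m}$. Then
\[
  \pi_*R_m\cong E_*[[t_m]]/([p^m](t_m)),
\]
where $t_m$ is the Euler class of the standard character. Inflation
$R_m\to R_{m+1}$ sends $t_m$ to $[p](t_{m+1})$. We abbreviate $R=R_1$ and
$t=t_1$.

\begin{theorem}[{\cite{GS}, \cite{HS}; for (ii) see also \cite[\S3]{BHN}}]
\label{thm:tate}
\begin{enumerate}
\item For a finite group $Q$, homotopy fixed points commute with colimits in
the $\infty$-category of $K(h)$-local spectra.
\item The spectrum $R[t^{-1}]\simeq E^{t\Z/p}$ has non-zero
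$K(h-1)$-homology, where $K(0)$ is rational homology.
\end{enumerate}
\end{theorem}

For $h=1$, statement (ii) is the computation
$\pi_0R[t^{-1}]\cong\mathbb Q_p(\zeta_p)$.

\subsection{A sheaf of \texorpdfstring{$K(h)$}{K(h)}-local rings}

For a finite continuous $\Z_p$-set $T$, let $T_m$ be the $\Gamma_m$-set of
orbits of $p^m\Z_p$. It equals $T$ for large $m$. The spaces
$(T_m)_{h\Gamma_m}$ form a tower that is functorial in $T$.

\begin{definition}
Let $\cE$ be the presheaf of $\mathbb E_\infty$-algebras over $R$ given by
\[
  \cE(T)=L_{K(h)}\varinjlim_m E^{(T_m)_{h\Gamma_m}}.
\]
\end{definition}

\begin{lemma}\label{lem:sheaf}
The presheaf $\cE$ is a sheaf on $\B\Z_p$. The class $t$ vanishes in
$\pi_0\cE(\Z/p)$, and $R\to\cE(*)$ has an $R$-linear retraction.
\end{lemma}

\begin{proof}
Every surjection onto an orbit $\Z/p^k$ is refined by some $\Z/p^l\to\Z/p^k$.
So the topology is generated by finite disjoint unions and by torsors under
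finite groups. Clearly $\cE$ sends finite disjoint unions to products. If
$T'\to T$ is a $Q$-torsor, then for large $m$
\[
  E^{T_{h\Gamma_m}}\simeq\bigl(E^{T'_{h\Gamma_m}}\bigr)^{hQ}.
\]
Passing to the $K(h)$-local colimit with Theorem~\ref{thm:tate}(i) gives
$\cE(T)\simeq\cE(T')^{hQ}$. Hence $\cE$ is a sheaf.

The space $(\Z/p)_{h\Gamma_1}$ is contractible, so $R\to\cE(\Z/p)$ factors
through the augmentation $R\to E$, which kills $t$.

By Weierstrass division, $\pi_*R_{m+1}$ is free over $\pi_*R_m$ on the powers
$t_{m+1}^k$ with $0\leq k<p^h$. Hence $\varinjlim R_m$ is a free $R$-module
with a basis containing $1$, and it retracts onto $R$. Since $R$ is
$K(h)$-local, the retraction extends to $\cE(*)$.
\end{proof}

\subsection{Nilpotence and fixed points}

\begin{theorem}\label{thm:loop}
Let $F$ be a finite spectrum with $F_{(p)}\not\simeq0$. A finite continuous
$\Z_p$-set $T$ is $F$-nilpotent in $\B\Z_p$ if and only if it has a fixed
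point.
\end{theorem}

\begin{proof}
A fixed point makes $a_T$ null. Suppose that $T$ is $F$-nilpotent and has no
fixed point. Each of its orbits maps to $\Z/p$, so by Lemma~\ref{lem:nil} we
may assume that $T=\Z/p$. Let $F\otimes a_T^{\otimes n}$ be null. Choose $h$
with $K(h-1)_*F\neq0$; this holds for all large $h$, and for $h=1$ if $F=\bS$.

Let $I$ be the fibre of $a_T^{\otimes n}$. Then $F$ is a retract of
$F\otimes I$. As $a_T^{\otimes n}$ is the composite of the $n$ maps
$C_T^{\otimes k}\to C_T^{\otimes(k+1)}$, the object $F\otimes I$ is an
iterated extension of the $n$ objects
\[
  \bS[T]\otimes F\otimes C_T^{\otimes k},\qquad 0\leq k<n.
\]
For any sheaf $Y$, the $R$-module
$\map(\bS[T]\otimes Y,\cE)\simeq\map(Y|_T,\cE|_T)$ is a module over $\cE(T)$.
So $t$ kills its homotopy groups. It follows that $t^n$ kills the homotopy
groups of $\map(F\otimes I,\cE)$, and of its retract $F^\vee\otimes\cE(*)$.

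By Lemma~\ref{lem:sheaf}, $t^n$ then kills $\pi_*(F^\vee\otimes R)$, so that
$F^\vee\otimes R[t^{-1}]\simeq0$. But both factors have non-zero
$K(h-1)$-homology, which contradicts the K\"unneth formula.
\end{proof}

\section{Exponentiable \'etale \texorpdfstring{$\infty$}{infinity}-toposes}

We now turn to schemes. Throughout we use the theorem of \textsc{Artin} and
\textsc{Schreier}: a non-trivial finite subgroup of an absolute Galois group
has order two, and its fixed field is real closed.

\begin{definition}
A prime $p$ occurs in a scheme $X$ if, for some $x\in X$, it divides the order
of $\Gal(\kappa(x)(\sqrt{-1}))$.
\end{definition}

No prime occurs in $X$ exactly when every residue field of $X$ is separably
closed or real closed.

\subsection{Towers of \'etale covers}

To apply Proposition~\ref{prop:nbhd} we need infinitely many covers defined
over one and the same neighbourhood.

\begin{lemma}\label{lem:galois}
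Let $K$ be a field with separable closure $K^s$, and suppose that $p$ divides
the order of $\Gal(K(\sqrt{-1}))$. There are a finite extension
$K'\subset K^s$ of $K$ and a finitely generated subring $A\subset K'$ with the
following property. For every finite extension $L\subset K^s$ of $K'$ there
are a finite \'etale surjection $W_0\to\Spec A$ and a continuous homomorphism
$\Z_p\to\Gal(L)$ such that the $\Z_p$-set of $A$-morphisms $\Spec K^s\to W_0$
has no fixed point.
\end{lemma}

\begin{proof}
Some finite Galois extension of $K(\sqrt{-1})$ has an automorphism of order
$p$. Let $K'$ be its fixed field, with the $p$-th roots of unity adjoined if
$p$ is not the characteristic. This last step has degree prime to $p$, so $K'$
has a cyclic extension of degree $p$.

We first find $A$, and finite \'etale $A$-algebras $A_n$ of degree $p^n$, such
that every $A_n\otimes_AK'$ is a field.

If $p$ is not the characteristic, Kummer theory gives an element
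$f\in K'^\times$ that is not a $p$-th power. The polynomials $z^{p^n}-f$ are
then irreducible~\cite[VI, Theorem 9.1]{La}. For $p=2$ this also requires
$f\notin-4K'^4$, which holds because $-4$ is a square in $K'$. Let $A$ be
generated by $p^{-1}$, $f$ and $f^{-1}$, and let $A_n=A[z]/(z^{p^n}-f)$.

If $p$ is the characteristic, there is an element $f\in K'$ that is not of the
form $z^p-z$. Let $A=\mathbb F_p[f]$. Let $\Spec A_n$ be the
Artin--Schreier--Witt $\Z/p^n$-torsor of the Witt vector $(f,0,\dots,0)$. The
associated homomorphism $\Gal(K')\to\Z/p^n$ is surjective modulo $p$, hence
surjective.

Now let $L$ be given and choose $n$ with $N=p^n>[L:K']$. The group $\Gal(K')$
permutes the $N$ points of $\Spec A_n$ over $K^s$ transitively, so its image
in the symmetric group has order divisible by $N$. The image of $\Gal(L)$ has
index less than $N$ in it, and so has order divisible by $p$. Therefore some
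element of a Sylow $p$-subgroup of $\Gal(L)$ permutes the $N$ points
non-trivially. This element defines $\Z_p\to\Gal(L)$.

Let $W_0$ be the complement of the diagonals in the $N$-th power of
$\Spec A_n$ over $A$. It is finite \'etale of degree $N!$. Its points over
$K^s$ are the orderings of the $N$ points, and a non-trivial permutation fixes
no ordering.
\end{proof}

\begin{proposition}\label{prop:negative}
Suppose that $p$ occurs in $X$, and let $F$ be a finite spectrum with
$F_{(p)}\not\simeq0$. Then no $F$-large subcategory of $\Sh(X_\et,\Sp)$ is
dualisable.
\end{proposition}

\begin{proof}
Choose $x\in X$ such that Lemma~\ref{lem:galois} applies to $K=\kappa(x)$, and
let $K'$ and $A$ be as in that lemma. The morphism $\Spec K^s\to X$ defines a
point of $X_\et$. It has an affine \'etale neighbourhood $(V,v)$ with
$\kappa(v)=K'$~\cite[Tag 02LF]{Stacks}. Let $Z\subset V$ be the reduced
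closure of $v$. The ring $\mathcal O(Z)$ has fraction field $K'$, so after
inverting a function on $V$ we may assume that $A\subset\mathcal O(Z)$. The
morphism $V\to X$ is separated and \'etale, so its diagonal is open and
closed.

Suppose that an $F$-large subcategory is dualisable, and let $(U,u)\to(V,v)$
be given by Proposition~\ref{prop:nbhd}. Apply Lemma~\ref{lem:galois} to
$L=\kappa(u)$. The finite \'etale surjection $W_0\times_{\Spec A}Z\to Z$ is
the restriction of an \'etale morphism $W_1\to V$~\cite[Tag 04D1]{Stacks}.
Then
\[
  W=W_1\amalg(V\smallsetminus Z)\longrightarrow V
\]
is an \'etale cover, so $W\times_VU$ is $F$-nilpotent in $U_\et$. Its inverse
image along
\[
  \B\Z_p\longrightarrow\B\Gal(L)\simeq(\Spec L)_\et\longrightarrow U_\et
\]
is the fixed-point-free finite $\Z_p$-set of Lemma~\ref{lem:galois}. It is
$F$-nilpotent by Lemma~\ref{lem:nil}, which contradicts
Theorem~\ref{thm:loop}.
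\end{proof}

\subsection{Compact generators}

The converse rests on Nisnevich excision. Let $U$ be an affine scheme. A
presheaf on the finitely presented \'etale $U$-schemes is a Nisnevich sheaf if
and only if it sends the empty scheme to a terminal object and elementary
Nisnevich squares to pullback squares~\cite[Appendix A]{BH}. These conditions
are stable under filtered colimits.

\begin{lemma}\label{lem:topology}
Let $U$ be an affine scheme whose residue fields have absolute Galois groups
of order prime to $p$. The \'etale topology on finitely presented \'etale
$U$-schemes is generated by Nisnevich covers and by torsors under finite
groups of order prime to $p$. If the residue fields are separably closed, it
is the Nisnevich topology.
\end{lemma}

\begin{proof}
Both hypotheses pass to \'etale $U$-schemes, and the second statement follows
at once. For the first, let $W\to Y$ be an \'etale cover in the site and let
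$y\in Y$. Choose $w\in W$ over $y$ and a finite Galois extension $L$ of
$\kappa(y)$ containing $\kappa(w)$. Its group $Q$ has order prime to $p$.

The extension $L$ lifts to a $Q$-torsor over the henselisation of $Y$ at $y$.
This torsor is a henselian local scheme with residue field $L$, so it maps to
$W$ over $Y$. The torsor and the map spread out to an affine \'etale
neighbourhood $Y_y$ of $y$ with trivial residue extension. The $Y_y$ form a
Nisnevich cover of $Y$, and the torsors over them refine $W$.
\end{proof}

\begin{proposition}\label{prop:positive}
If no prime occurs in $X$, then $\Sh(X_\et)$ is compactly generated. If $p$
does not occur in $X$, then the $\infty$-categories of $p$-local and of
$p$-torsion sheaves of spectra on $X_\et$ are compactly generated.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the family of affine \'etale $X$-schemes on which $z^2+1$
or $z^2+z+1$ has a root. These polynomials are separable over $\Z[1/2]$ and
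$\Z[1/3]$ respectively, so $\mathcal U$ covers $X$. An affine scheme \'etale
over a member of $\mathcal U$ is again in $\mathcal U$. Hence evaluation on
the members of $\mathcal U$ detects equivalences of sheaves.

Suppose that $p$ does not occur in $X$. Then the Sylow $p$-subgroups of each
$\Gal(\kappa(x))$ have order at most two. A residue field of a scheme
$U\in\mathcal U$ does not embed in a real closed field, so its absolute Galois
group contains no involution. That group therefore has order prime to $p$.

If no prime occurs, the residue fields of $U$ are thus separably closed. By
Lemma~\ref{lem:topology} and excision, sheaves of spaces on finitely presented
\'etale $U$-schemes are closed under filtered colimits of presheaves.
Restriction from $X_\et$ to $U_\et$ preserves colimits, so $U$ is compact in
$\Sh(X_\et)$. A presentable $\infty$-category with a conservative family of
compact objects is compactly generated.

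If only $p$ is assumed not to occur, the sheaf condition over $U$ also
includes $\mathcal F(Y)\simeq\mathcal F(P)^{hQ}$ for the $Q$-torsors $P\to Y$
with $Q$ of order prime to $p$. On $p$-local spectra these homotopy fixed
points agree with homotopy orbits, and so preserve colimits. Hence the objects
$\bS_{(p)}\otimes\bS[U]$ are compact generators of the $p$-local sheaves.
Their reductions modulo $p$ are compact $p$-torsion sheaves. They generate,
because a $p$-torsion sheaf on which $p$ is invertible is zero.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
For a scheme $X$ the following are equivalent:
\begin{enumerate}
\item $\Sh(X_\et)$ is compactly generated;
\item the $\infty$-topos $X_\et$ is exponentiable;
\item $\Sh(X_\et,\Sp)$ is dualisable;
\item every residue field of $X$ is separably closed or real closed.
\end{enumerate}
\end{theorem}

\begin{proof}
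Theorem~\ref{thm:recall} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).
Proposition~\ref{prop:negative} with $F=\bS$ gives (iii)$\Rightarrow$(iv), and
Proposition~\ref{prop:positive} gives (iv)$\Rightarrow$(i).
\end{proof}

\begin{theorem}\label{thm:primary}
Let $X$ be a scheme and $p$ a prime. Let $\cC$ be the $\infty$-category of
$p$-local, or of $p$-complete, sheaves of spectra on $X_\et$. The following
are equivalent:
\begin{enumerate}
\item $\cC$ is compactly generated;
\item $\cC$ is dualisable;
\item $p$ does not occur in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $p$-complete sheaves by $p$-torsion sheaves. Then use
Theorem~\ref{thm:recall}, Proposition~\ref{prop:negative} with $F=\bS/p$, and
Proposition~\ref{prop:positive}.
\end{proof}

\subsection{Examples}

\begin{corollary}
A locally noetherian scheme has an exponentiable \'etale $\infty$-topos if and
only if it is discrete and its residue fields are separably closed or real
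closed.
\end{corollary}

\begin{proof}
If the dimension is positive, some residue field is the fraction field of a
one-dimensional noetherian local domain. By the Krull--Akizuki theorem it
carries a discrete valuation. A uniformiser has no $\ell$-th root for any
prime $\ell$, so the field is neither separably closed nor real closed.
\end{proof}

Outside the noetherian world there are examples of positive dimension.
Theorem~\ref{thm:main} shows that $X_\et$ is exponentiable when $X$ is the
spectrum of an absolutely integrally closed domain, of the ring of real
algebraic integers, or of the ring of continuous real functions on a
topological space.

\begin{corollary}
There is a coherent topos, of cohomological dimension one for torsion
coefficients, that is exponentiable as a topos but whose associated
$\infty$-topos is not exponentiable.
\end{corollary}

\begin{proof}
Take the \'etale topos of a finite field.
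\end{proof}

\begin{remark}
Locally coherent $n$-toposes, with $n$ finite, appear among the exponentiable
examples of~\cite{AL}. The argument there concerns sheaves of truncated
spaces. The corollary shows that its conclusion does not extend to the
associated $n$-localic $\infty$-toposes.
\end{remark}

\section{Sheaves of spectra over a profinite group}

The same obstruction applies to profinite groups that are not absolute Galois
groups. In this setting it also controls individual compact objects.

\subsection{Dualisability}

\begin{theorem}
For a profinite group $G$ the following are equivalent: $\B G$ is
exponentiable; $\Sh(\B G,\Sp)$ is dualisable; $G$ is finite.
\end{theorem}

\begin{proof}
If $G$ is finite, $\Sh(\B G)$ is the $\infty$-category of spaces with a
$G$-action, which is compactly generated. By Theorem~\ref{thm:recall} it
remains to show that dualisability forces $G$ to be finite.

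Apply Proposition~\ref{prop:nbhd} with $F=\bS$ to the canonical point and its
terminal neighbourhood. We obtain an open subgroup $H$ such that every
non-empty finite $G$-set is $\bS$-nilpotent in $\B H$. If $H$ is non-trivial,
there is a non-trivial continuous homomorphism $\Z_p\to H$ for some $p$.
Choose an open normal subgroup $N$ of $G$ that does not contain its image.
Then $\Z_p$ has no fixed point on $G/N$, contrary to Theorem~\ref{thm:loop}.
So $H$ is trivial.
\end{proof}

\subsection{Compact objects}

\begin{lemma}\label{lem:constant}
A compact object $c$ of $\Sh(\B G,\Sp)$ restricts, over some open subgroup, to
the constant sheaf on a finite spectrum.
\end{lemma}

\begin{proof}
Every sheaf is a filtered colimit of sheafifications of finite cell
presheaves, so $c$ is a retract of such a sheafification $d$. A finite cell
presheaf is left Kan extended from the finite $G/N$-sets, for some open normal
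subgroup $N$. On these sets $N$ acts trivially. Hence $d$ restricts over $N$
to the constant sheaf on a finite spectrum $F_0$.

Let $e$ be the composite $d\to c\to d$, and $e_0\colon F_0\to F_0$ its stalk.
By \eqref{eq:stalk}, $e$ is homotopic to the constant map $e_0$ over a smaller
open subgroup $H$. As $c$ is the mapping telescope of $e$, it restricts over
$H$ to the constant sheaf on the telescope of $e_0$. This spectrum is the
stalk of $c$. It is a retract of $F_0$, and so is finite.
\end{proof}

\begin{theorem}\label{thm:nocompact}
Let $G$ be a profinite group whose Sylow $p$-subgroups are infinite for every
prime $p$. Then $\Sh(\B G,\Sp)$ has no non-zero compact object.
\end{theorem}

\begin{proof}
Let $c\not\simeq0$ be compact. By Lemma~\ref{lem:constant} it restricts over
an open subgroup $H$ to a finite spectrum $F$. Restriction is conservative, so
$F_{(p)}\not\simeq0$ for some $p$. By hypothesis there is a non-trivial
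continuous homomorphism $\Z_p\to H$. Choose a finite quotient $W$ of $G$ in
which its image is non-trivial.

By Lemma~\ref{lem:nil} the sequence $c\otimes C_W^{\otimes n}$ has colimit
zero. Since $c$ is compact, $c\otimes a_W^{\otimes n}$ is null for some $n$.
Pulling back to $\B\Z_p$, we find that $W$ is $F$-nilpotent there. But $W$ has
no fixed point, which contradicts Theorem~\ref{thm:loop}.
\end{proof}

\begin{corollary}
If $K$ is a finite field or a number field, then $\Sh((\Spec K)_\et,\Sp)$ has
no non-zero compact object.
\end{corollary}

\begin{proof}
Such a field has a $\Z_p$-extension for every prime $p$.
\end{proof}

A parallel can be drawn with quasi-coherent sheaves. \textsc{Hall},
\textsc{Neeman} and \textsc{Rydh}~\cite{HNR} showed that the derived category
of $B\mathbb G_a$ in positive characteristic has no non-zero compact object,
and \textsc{Stefanich}~\cite{St} has studied the dualisability of such
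categories. There the cohomological dimension is infinite. For a finite field
it is finite, and the obstruction only becomes visible at positive chromatic
height.

\end{document}
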